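\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\NC}{\mathbf{NC}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\aco}{aco}

\begin{document}

\title{Genericity and Strong Boundedness for Operator Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of operators between separable Banach spaces is strongly bounded if, for each of its analytic subsets, there is one operator in the class through a restriction of which all members of the subset factor. We show that the strictly singular operators are not strongly bounded, which answers the main question of Beanland and Causey. The same construction shows that the class of separable spaces not containing $\ell_1$ is not strongly bounded, and gives a separable space not containing $\ell_1$ all of whose superspaces with a basis contain $\ell_1$. In the positive direction, we show that the operators which do not fix $C(2^\nn)$ are strongly bounded. It follows that Bourgain and Bossard genericity coincide for operators, and that the finitely strictly singular operators are not generic.
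\end{abstract}

\maketitle

\section{Introduction}

Following S. A. Argyros and P. Dodos \cite{AD}, a class of separable Banach spaces is \emph{strongly bounded} if the members of any analytic subset of the class all embed into one member of the class. Dodos and V. Ferenczi \cite{DF} proved this for the reflexive spaces and for the spaces with separable dual. Dodos \cite{Do1} proved it for the non-universal spaces, and for the class $\NC_E$ of spaces not containing $E$ when $E$ is minimal and does not contain $\ell_1$.

K. Beanland and R. M. Causey \cite{BC} carried this theory over to operators, with factorization through a restriction in place of embedding. They proved that many classical ideals are generic, and that the weakly compact and the Asplund operators are strongly bounded. The problem they singled out was whether the ideal $\fS$ of strictly singular operators is strongly bounded. They also conjectured that the finitely strictly singular operators and the ordinal classes $\fS E^\xi$ are not generic, asked about the classes $\fS^\xi$, and expected their two notions of genericity to agree.

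This paper settles these questions. An analytic set of operators not fixing $C(2^\nn)$ always has an upper bound not fixing $C(2^\nn)$ (Theorem \ref{positive}). This characterizes the generic classes and answers the questions on genericity. On the other hand, there is an analytic set of strictly singular operators all of whose separable upper bounds fix $\ell_1$ (Theorem \ref{negative}). Thus neither $\fS$ nor the ideal of Rosenthal operators is strongly bounded.

The second construction also answers two questions about spaces (Theorem \ref{spaces}). First, $\NC_{\ell_1}$ is not strongly bounded, so the restriction on $E$ in the theorem of Dodos is necessary. The closest earlier results are positive. An analytic family of spaces \emph{with bases} in $\NC_{\ell_1}$ embeds into one member of $\NC_{\ell_1}$ \cite{AD}, and every analytic subset of $\NC_{\ell_1}$ consists of \emph{quotients} of one member \cite{Do2}. Second, M. Zippin's theorem \cite{Zi}, that a space with separable dual embeds into a space with a shrinking basis, has no analogue for $\NC_{\ell_1}$. Hence the recent theorem that weakly compact operators into spaces with bases factor through reflexive spaces with bases \cite{AA} has no analogue for Rosenthal operators. To our recollection, both questions are among the open problems in \cite{Do3}. We know of no earlier answer to either.

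Section 2 contains the definitions and the results we quote. Section 3 contains the positive results. It follows the plan of \cite{Do1}, an extension with Schur quotient followed by a sum over a tree, and we indicate the borrowed steps where they occur. Section 4, which is independent of Section 3, contains the negative results. The telescoping argument there is modelled on the trace argument of P. Enflo \cite{En}, and the combinatorial input is the familiar fact behind Reed--Solomon codes that distinct polynomials of low degree rarely agree.

\section{Basic Definitions, Operator Ideals and Subclasses}

All spaces are real, and $\Delta=2^\nn$. We write $s\preceq t$ if $s$ is an initial segment of $t$, and $t|n$ for the initial segment of length $n$. The absolutely convex hull of $W$ is $\aco(W)$.

An operator $A:X\to Y$ \emph{factors through a restriction} of $B:Z\to Z'$ exactly when there is an operator $C:X\to Z$ such that
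\[
\|Ax\|\leqslant \|BCx\|\qquad(x\in X).
\]
We then write $A\lesssim B$. This relation is transitive, and $B$ \emph{fixes} a space $E$ (is an isomorphism on a copy of $E$) exactly when $I_E\lesssim B$. Every operator between separable spaces satisfies $A\lesssim I_{C(\Delta)}$.

Let $\mathbf{SB}$ be the standard Borel space of closed subspaces of $C(\Delta)$ \cite{Bos}, and let $d_n:\mathbf{SB}\to C(\Delta)$ be Borel maps with $(d_n(X))_n$ dense in $X$. An operator $A:X\to Y$ between members of $\mathbf{SB}$ is coded by $(X,Y,(Ad_n(X))_n)$, and these codes form a standard Borel space $\LL$ \cite{BF}. Evaluation of an operator at a vector is a Borel map, and $\{A\in\LL:A\lesssim B\}$ is analytic for each $B\in\LL$ \cite[Section 5.2]{BC}. We identify a class of operators with its set of codes. Two operators are \emph{isomorphic} if they differ by isomorphisms of their domains and codomains.

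\begin{definition}[\cite{BC}]
Let $\mathcal C\subset\LL$.
\begin{enumerate}
\item $\mathcal C$ is \emph{Bourgain generic} if every $B\in\LL$ such that $A\lesssim B$ for all $A\in\mathcal C$ fixes $C(\Delta)$.
\item $\mathcal C$ is \emph{Bossard generic} if every analytic set containing an isomorphic copy of each member of $\mathcal C$ has a member which fixes $C(\Delta)$.
\item $\mathcal C$ is \emph{strongly bounded} if for each analytic $\mathcal A\subset\mathcal C$ there is $B\in\mathcal C$ with $A\lesssim B$ for all $A\in\mathcal A$.
\end{enumerate}
\end{definition}

For each group of classes below we record the status of genericity (G) and strong boundedness (B).

\subsection{Strictly singular operators and subclasses}
The ideal $\fS$ consists of the operators which fix no infinite dimensional space. For $k\in\nn$, let $T_{\fS}(A,k)$ be the tree of normalized $k$-basic sequences $(x_i)_{i=1}^n$ in the domain of $A$ such that $\|\sum a_ix_i\|\leqslant k\|\sum a_iAx_i\|$ for all scalars $a_i$. The class $\fS^\xi$ consists of those $A$ for which all these trees have order at most $\omega^\xi$. In particular, $\fS^1$ is the ideal $\mathfrak{FS}$ of finitely strictly singular operators \cite{BCFW}.
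\begin{itemize}
\item[(G)] The ideal $\fS$ is generic \cite{BC}. By Corollary \ref{notgeneric}, no $\fS^\xi$ with $\xi<\omega_1$ is.
\item[(B)] By Corollary \ref{notbounded}, $\fS$ is not strongly bounded. Neither is its intersection with the ideal $\mathfrak V$ of completely continuous operators.
\end{itemize}

\subsection{$E$-singular operators}
The class $\fS E$ consists of the operators which do not fix $E$. The members of $\fS\ell_1$ are the \emph{Rosenthal operators}. If $E$ has a normalized basis $(e_i)$, let $T_E(A,k)$ be the tree of sequences $(x_i)_{i=1}^n$, not necessarily normalized, such that $(Ax_i)_{i=1}^n$ is $k$-basic and
\[
\Big\|\sum a_ix_i\Big\|\leqslant\Big\|\sum a_ie_i\Big\|\leqslant k\Big\|\sum a_iAx_i\Big\|
\]
for all scalars $a_i$. The class $\fS E^\xi$ consists of those $A$ for which all these trees have order at most $\omega^\xi$ \cite{BCFW}.
\begin{itemize}
\item[(G)] The class $\fS E$ is generic for infinite dimensional $E$ \cite{BC}. By Corollary \ref{notgeneric}, no $\fS E^\xi$ with $\xi<\omega_1$ is.
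\item[(B)] The class $\fS C(\Delta)$ is strongly bounded (Theorem \ref{positive}), while $\fS\ell_1$ is not (Corollary \ref{notbounded}).
\end{itemize}

\subsection{Results we quote}
A bounded set is \emph{weakly precompact} if each sequence in it has a weakly Cauchy subsequence. In a space $C(K)$, a bounded sequence is weakly Cauchy exactly when it converges pointwise.

\begin{fact}\label{facts}\leavevmode
\begin{enumerate}[(i)]
\item An operator does not fix $\ell_1$ if and only if the image of the unit ball is weakly precompact \cite{Ro2}.
\item The closed absolutely convex hull of a weakly precompact set is weakly precompact (C. Stegall; see \cite{Ro3,Rod}).
\item An operator which does not fix $\ell_1$ factors through a space not containing $\ell_1$ \cite{DFJP,He}.
\item An operator defined on $C(\Delta)$ whose adjoint has non-separable range fixes $C(\Delta)$ \cite{Ro1}.
\end{enumerate}
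\end{fact}

We also use that an $\ell_1$-sum of Schur spaces is Schur, and that every infinite dimensional subspace of a Schur space contains $\ell_1$. For descriptive set theory we refer to \cite{Ke}.

\section{Strong Boundedness: Positive Results}

We first state the results of this section.

\begin{theorem}\label{positive}
The class $\fS C(\Delta)$ is strongly bounded.
\end{theorem}

\begin{corollary}\label{equivalence}
For $\mathcal C\subset\LL$, the following are equivalent.
\begin{enumerate}[(i)]
\item $\mathcal C$ is Bourgain generic.
\item $\mathcal C$ is Bossard generic.
\item No analytic subset of $\fS C(\Delta)$ contains $\mathcal C$.
\end{enumerate}
\end{corollary}

\begin{corollary}\label{notgeneric}
Let $0<\xi<\omega_1$, and let $E$ be an infinite dimensional space with a normalized basis. None of $\mathfrak{FS}$, $\fS^\xi$ and $\fS E^\xi$ is generic.
\end{corollary}

We deduce the corollaries before proving the theorem.

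\begin{proof}[Proof of Corollary \ref{equivalence}]
Theorem \ref{positive} gives (i)$\Rightarrow$(ii), and (ii)$\Rightarrow$(iii) is immediate. If $B$ witnesses the failure of (i), then $\{A:A\lesssim B\}$ witnesses the failure of (iii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{notgeneric}]
For $(X,Y,A)\in\LL$, let $T'(A,k)$ be the tree of all $(n_i)_{i=1}^l$ with $(d_{n_i}(X))_{i=1}^l\in T_E(A,k)$. It is a Borel function of $A$, and its order is at most that of $T_E(A,k)$. The trees on $\nn$ of order at most $\omega^\xi$ form a Borel set. Hence the set of those $A$ for which every $T'(A,k)$ has order at most $\omega^\xi$ is Borel and contains $\fS E^\xi$.

If $A$ fixes $C(\Delta)$, there is $u:E\to X$ with $\|u\|\leqslant 1/2$ and $Au$ bounded below. Choosing $d_{n_i}(X)$ sufficiently close to $ue_i$, we obtain an infinite branch of some $T'(A,k)$. So our Borel set lies in $\fS C(\Delta)$, and Corollary \ref{equivalence} applies. For $\fS^\xi$, argue in the same way with $T_{\fS}(A,k)$ and the normalizations of the non-zero vectors $d_n(X)$.
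\end{proof}

\subsection{Extending the domain}
Let $\mathbb S=(\oplus_n\ell_\infty^n)_{\ell_1}$, a separable Schur space. Call $\tilde X\supset X$ a \emph{Schur extension} of $X$ if there is an operator $Q:\tilde X\to\mathbb S$ with $\dist(x,X)\leqslant\|Qx\|$ for all $x\in\tilde X$. The next lemma uses the push-out of Kislyakov on which the Bourgain--Pisier construction \cite{BP} is based.

\begin{lemma}\label{extension}
Every separable space $X$ has a separable, infinite dimensional Schur extension $\tilde X$ such that the inclusion $X\to\tilde X$ is the pointwise limit of a sequence of finite rank operators.
\end{lemma}

\begin{proof}
Let $E_1\subset E_2\subset\cdots$ be finite dimensional subspaces of $X$ with dense union. Choose $G_n=\ell_\infty^{m_n}$ and $i_n:X\to G_n$ such that $\|i_n\|\leqslant2$, $i_nE_n\neq G_n$, and $\|i_nx\|\geqslant\|x\|$ for $x\in E_n$. Let $\tilde X$ be the quotient of $X\oplus_1(\oplus_nG_n)_{\ell_1}$ by the closed subspace
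\[
\Big\{\Big(\sum_nx_n,\,-(i_nx_n)_n\Big):x_n\in E_n,\ \sum_n\|x_n\|<\infty\Big\}.
\]
Since $\|x+\sum x_n\|+\sum\|i_nx_n\|\geqslant\|x\|$, the natural map $X\to\tilde X$ is isometric. The quotient $\tilde X/X=(\oplus_nG_n/i_nE_n)_{\ell_1}$ is infinite dimensional and embeds into $\mathbb S$. Finally, $i_n$ followed by the natural map $G_n\to\tilde X$ has finite rank and norm at most $2$, and it is the identity on $E_n$.
\end{proof}

The following is the operator form of an argument in \cite[Section 3]{Do1}.

\begin{lemma}\label{threespace}
Let $\tilde X$ be a Schur extension of $X$. If an operator $\tilde A$ on $\tilde X$ fixes $C(\Delta)$, then so does $\tilde A|_X$.
\end{lemma}

\begin{proof}
Take $u:C(\Delta)\to\tilde X$ with $\|\tilde Auf\|\geqslant\|f\|$ for all $f$, and $\eta>0$ with $2\eta\|\tilde A\|<1$. Every non-empty clopen set contains a disjoint sequence of non-empty clopen sets. Their indicators are weakly null, so their images under $Qu$ are norm null. We may therefore choose non-empty clopen sets $D_s$ and vectors $x_s\in X$, for $s\in2^{<\nn}$, such that $D_{s0}$ and $D_{s1}$ are disjoint subsets of $D_s$ and $\sum_s\|u1_{D_s}-x_s\|<\eta$.

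Let $\mathcal O$ consist of the empty sequence and the sequences ending in $0$. For a finite sum $f=\sum_{s\in\mathcal O}a_s1_{D_s}$ we have
\[
\|f\|=\max_{s\in 2^{<\nn}}\Big|\sum_{r\in\mathcal O,\ r\preceq s}a_r\Big|,
\]
since the sum corresponding to $s$ is the value of $f$ on $D_s\cap D_{s1}\cap D_{s11}\cap\cdots$. In particular $|a_s|\leqslant2\|f\|$. The same formula holds for the standard cylinders, whose indicators indexed by $\mathcal O$ span a dense subspace of $C(\Delta)$. Thus $F=[1_{D_s}:s\in\mathcal O]$ is isometric to $C(\Delta)$. The operator $v:F\to X$ given by $v1_{D_s}=x_s$ satisfies $\|v-u|_F\|\leqslant2\eta$, so $\tilde Av$ is bounded below.
\end{proof}

\subsection{Amalgamating operators}
The domain constructed next is a vector-valued $\ell_1$ version of the Baire sums of \cite{AD}. The lifting in its proof is the usual device for the bounded approximation property \cite{Pe}.

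\begin{proposition}\label{amalgam}
For $\sigma\in\nn^\nn$, let $X_\sigma$ be the completion of $c_{00}$ under a norm $p_\sigma$, and let $A_\sigma:X_\sigma\to Y_\sigma$ be an operator of norm at most $1$ which does not fix $C(\Delta)$. Suppose that $p_\sigma(a)$ and $\|A_\sigma a\|$ are continuous in $\sigma$ for each $a\in c_{00}$. Then there is $B\in\LL$, not fixing $C(\Delta)$, such that $A_\sigma j\lesssim B$ whenever $j:X\to X_\sigma$ is the pointwise limit of a sequence of finite rank operators.
\end{proposition}

\begin{proof}
For $s\in\nn^{<\nn}$, let $\kappa(s)$ be the largest $k\leqslant|s|$ such that $p_\sigma\leqslant2p_\tau$ on $\rr^k\subset c_{00}$ whenever $\sigma$ and $\tau$ extend $s$. The function $\kappa$ is non-decreasing along branches. Pointwise convergence of norms on $\rr^k$ is uniform on the Euclidean sphere, so $\kappa(\sigma|n)\to\infty$ for each $\sigma$.

Let $Z_{00}$ be the space of finitely supported families $z=(z_s)_{s\in\nn^{<\nn}}$ with $z_s\in\rr^{\kappa(s)}$. Put $z[\sigma,m,n]=\sum_{l=m}^nz_{\sigma|l}\in c_{00}$ and
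\[
\|z\|=\sup\sum_ip_{\sigma_i}\big(z[\sigma_i,m_i,n_i]\big).
\]
The supremum is over finite families in which the nodes $\sigma_i|m_i$ are pairwise incomparable. It is finite, because each node is used at most once and $\sup_{\sigma\succ s}p_\sigma(z_s)<\infty$. Let $Z$ be the completion, and let $H\subset Z^*$ be the norm closed span of the coordinate functionals. Both spaces are separable.

The formula $L_\sigma z=\sum_lz_{\sigma|l}$ defines a contraction $L_\sigma:Z\to X_\sigma$. Let $\KK_\sigma=L_\sigma^*A_\sigma^*(B_{Y_\sigma^*})$, let $\KK$ be the weak$^*$ closure of $\bigcup_\sigma\KK_\sigma$, and let $B:Z\to C(\KK)$ be evaluation. Then $\|A_\sigma L_\sigma z\|\leqslant\|Bz\|$ for all $\sigma$ and $z$.

\smallskip
\emph{Step 1: $A_\sigma j\lesssim B$.} If $z\in Z_{00}$ is supported on the initial segments of $\sigma$, then
\begin{equation}\label{branch}
\|z\|\leqslant2\sup_{m\leqslant n}p_\sigma(z[\sigma,m,n]).
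\end{equation}
Indeed, at most one term of an admissible family is non-zero. For that term, $z[\sigma_i,m_i,n_i]=z[\sigma,m_i,n]$ for some $n$ with $\sigma_i|n=\sigma|n$. This vector lies in $\rr^{\kappa(\sigma|n)}$, where $p_{\sigma_i}\leqslant2p_\sigma$.

Let $T_k\to j$ pointwise, with each $T_k$ of finite rank, and put $T_0=0$. After a small perturbation, all $T_k$ take values in $c_{00}$. Choose $l_1<l_2<\cdots$ with $(T_k-T_{k-1})X\subset\rr^{\kappa(\sigma|l_k)}$. Let $C_kx\in Z_{00}$ have entry $(T_i-T_{i-1})x$ at $\sigma|l_i$ for $i\leqslant k$, and no other non-zero entries. By \eqref{branch}, $(C_kx)_k$ is Cauchy. So $C_k$ converges pointwise to an operator $C:X\to Z$ with $L_\sigma C=j$, and $\|A_\sigma jx\|\leqslant\|BCx\|$.

\smallskip
\emph{Step 2: $\KK\subset H\cup\bigcup_\sigma\KK_\sigma$.} Let $f_i\in\KK_{\sigma_i}$ converge weak$^*$ to $f$. After passing to a subsequence, one of two cases occurs. In the first, $\sigma_i\to\sigma$. For $z\in Z_{00}$ we then have $L_{\sigma_i}z=L_\sigma z\in c_{00}$ for large $i$, so $|f(z)|\leqslant\|A_\sigma L_\sigma z\|$. Hence $f\in\KK_\sigma$ by the Hahn--Banach theorem. In the second, all $\sigma_i$ extend a node $s$ and their next entries tend to infinity. Then $f$ depends only on the coordinates $z_r$ with $r\preceq s$, so $f\in H$.

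\smallskip
\emph{Step 3: $u^*\KK$ is norm separable for every $u:C(\Delta)\to Z$.} Each $u^*\KK_\sigma$ is norm separable by Fact \ref{facts}(iv). Suppose that $u^*\KK$ is not. Every separable set of measures on $\Delta$ lies in $L_1(\nu)$ for some probability $\nu$, and $L_1(\nu)$ is separable. By Step 2, we can therefore choose recursively, for $i<\omega_1$, probabilities $\nu_i$, distinct branches $\sigma_i$ and functionals $f_i\in\KK_{\sigma_i}$ such that
\[
u^*H\cup\bigcup_{i'<i}u^*\KK_{\sigma_{i'}}\subset L_1(\nu_i),\qquad \mu_i:=u^*f_i\notin L_1(\nu_i).
\]
Choose Borel sets $D_i$ with $\nu_i(D_i)=0<|\mu_i|(D_i)$. For some $\delta>0$, infinitely many $i$ satisfy $|\mu_i|(D_i)>\delta$. Take $N>\|u\|/\delta$ of them and relabel them $1,\dots,N$ in increasing order. Since $|\mu_i|(D_{i'})=0$ for $i<i'$, we may remove the later sets from each $D_i$ and assume that $D_1,\dots,D_N$ are disjoint. Their union $D$ is null for every measure in $u^*H$.

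Choose $m$ such that the nodes $\sigma_i|m$ are distinct. Write $f_i=g_iL_{\sigma_i}$ with $\|g_i\|\leqslant1$, and put $f_i'(z)=g_i(\sum_{l\geqslant m}z_{\sigma_i|l})$. Then $f_i-f_i'\in H$, and the definition of the norm gives $\|\sum\ee_if_i'\|\leqslant1$ for all signs $\ee_i$. Hence $|\sum\ee_i\mu_i|(D)\leqslant\|u\|$. Averaging over signs, we obtain the contradiction
\[
\|u\|\geqslant\sum_{l=1}^N\mathbb E\Big|\sum_{i=1}^N\ee_i\mu_i\Big|(D_l)\geqslant\sum_{l=1}^N|\mu_l|(D_l)>N\delta.
\]

By Step 3 and a diagonal argument, every bounded sequence in $C(\Delta)$ has a subsequence which converges at each point of $u^*\KK$. The image of this subsequence under $Bu$ is weakly Cauchy. Since $C(\Delta)$ contains $\ell_1$, the operator $Bu$ is not bounded below. Thus $B$ does not fix $C(\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
Let $\mathcal A\subset\fS C(\Delta)$ be analytic and non-empty. Let $\mathcal B$ be the set of pairs $((x_i),(y_i))\in C(\Delta)^\nn\times C(\Delta)^\nn$ with the following properties.
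\begin{enumerate}[(i)]
\item The $x_i$ are linearly independent, and $x_i\mapsto y_i$ extends to a contraction $\tilde A$ on $\tilde X=[x_i:i\in\nn]$.
\item There are $(X,Y,A)\in\mathcal A$, $c>0$ and a linear isometry $j:X\to\tilde X$ such that $\|\tilde Ajx\|=c\|Ax\|$ for all $x\in X$, and $\tilde X$ is a Schur extension of $jX$.
\end{enumerate}
The map $j$ and the operator $Q:\tilde X\to\mathbb S$ required in (ii) are described by the sequences $(jd_n(X))_n$ and $(Qx_i)_i$. The requirements on these sequences amount to countably many Borel conditions on rational linear combinations. So $\mathcal B$ is analytic. By Lemma \ref{threespace}, none of the operators $\tilde A$ fixes $C(\Delta)$.

Each $A\in\mathcal A$ occurs in (ii) with $j$ a pointwise limit of a sequence of finite rank operators. To see this, take $\tilde X$ from Lemma \ref{extension}, embed $Y$ isometrically into $\ell_\infty$, and extend $A/(1+\|A\|)$ to a contraction $\tilde X\to\ell_\infty$. Then embed $\tilde X$ and the closure of the range isometrically into $C(\Delta)$.

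Write $\mathcal B$ as the range of a continuous map $\sigma\mapsto((x_i^\sigma),(y_i^\sigma))$ on $\nn^\nn$. Apply Proposition \ref{amalgam} with $p_\sigma(a)=\|\sum a_ix_i^\sigma\|$ and $A_\sigma a=\sum a_iy_i^\sigma$. The resulting operator $B$ does not fix $C(\Delta)$, and $A\lesssim B$ for every $A\in\mathcal A$.
\end{proof}

\section{Strong Boundedness: Negative Results}

We now state the main results of the paper.

\begin{theorem}\label{negative}
There are operators $A_\tau$, $\tau\in\Delta$, between separable spaces with the following properties.
\begin{enumerate}[(i)]
\item Each $A_\tau$ is strictly singular, and its domain has the Schur property.
\item Some analytic subset of $\fS\cap\mathfrak V$ contains an isomorphic copy of every $A_\tau$.
\item If $B\in\LL$ and $A_\tau\lesssim B$ for uncountably many $\tau$, then $B$ fixes $\ell_1$.
\end{enumerate}
\end{theorem}

Recall that $Z$ has the \emph{bounded compact approximation property} if $I_Z$ is the pointwise limit of a bounded net of compact operators. Every space with a basis has this property.

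\begin{theorem}\label{spaces}
There is a separable space $X$ not containing $\ell_1$, with quotients $X_\tau$, $\tau\in\Delta$, such that the following hold.
\begin{enumerate}[(i)]
\item Every separable space into which $X_\tau$ embeds for uncountably many $\tau$ contains $\ell_1$.
\item Every space with the bounded compact approximation property into which $X$ embeds contains $\ell_1$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{notbounded}
No class $\mathcal C$ with $\fS\cap\mathfrak V\subset\mathcal C\subset\fS\ell_1$ is strongly bounded. In particular, $\fS$ is not strongly bounded. For a minimal space $E$, the class $\NC_E$ is strongly bounded if and only if $E$ does not contain $\ell_1$.
\end{corollary}

\begin{proof}
The statements on operators follow from Theorem \ref{negative}. The spaces isomorphic to a quotient of $X$ form an analytic subset of $\mathbf{SB}$ \cite{Bos}, and none of them contains $\ell_1$. So $\NC_{\ell_1}$ is not strongly bounded, by Theorem \ref{spaces}(i). A minimal space $E$ which contains $\ell_1$ also embeds into $\ell_1$, and then $\NC_E=\NC_{\ell_1}$. The remaining case is the theorem of Dodos \cite{Do1}.
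\end{proof}

The proofs use a Cantor set $K$ with a family of ``lines''. To each line we attach functions which oscillate near the line but vanish on it, and these functions form a weakly precompact set. Averaging them over the lines through a point essentially recovers the indicator of a neighborhood of that point. An upper bound which does not fix $\ell_1$ would force these averages to be small.

\subsection{Points and lines}
Let $U=\{0,1\}\times\{-1,1\}$. For $m\geqslant1$, let $F_m$ be the field with $q_m=4^{m+2}$ elements, and let $F_0=\{0\}$. Fix injections $\iota_m:U^m\to F_m$. Since $|U\times F_{m+1}^2|=64q_m^2\leqslant q_m^3$, we may assign to the pairs $(u,v)\in U\times F_{m+1}^2$ distinct polynomials $\pi^m_{u,v}$ over $F_m$ of degree at most $3$ and with zero constant term. Put
\[
K=\prod_{m\geqslant1}(U\times F_m^2\times F_{m-1}),\qquad \Lambda=\prod_{m\geqslant1}(F_m^2\times F_m^2).
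\]
We write $t\in K$ as $(u_m,v_m,w_m)_m$, where $u_m=(\sigma_m,\ee_m)$. We write $\alpha\in\Lambda$ as $(b_m,c_m)_m$, where $c_m=(c_m',c_m'')$. The \emph{cell of level $m$} containing $t$ is $P_m(t)=\{\tilde t\in K:\tilde t|m=t|m\}$. Define $r_n\in C(K)$ by $r_n(t)=\ee_n$. For $\sigma\in\Delta$, let $K_\sigma$ be the set of points whose sequence $(\sigma_m)$ equals $\sigma$, and let $\mu_\sigma$ be the uniform product probability on $K_\sigma$.

Consider the equations
\begin{align}
v_m&=\iota_m(u_1,\dots,u_m)\,c_m+b_m,\tag{I$_m$}\\
w_{m+1}&=c_m''+\pi^m_{u_{m+1},v_{m+1}}(c_m').\tag{II$_m$}
\end{align}
Let $G_m(\alpha)$ be the set of $t\in K$ satisfying (I$_l$) for $l\leqslant m$ and (II$_l$) for $l<m$. Let $H_m(\alpha)$ be the set of points of $G_m(\alpha)$ which also satisfy (II$_m$). We will use the following immediate properties.
\begin{itemize}
\item $G_m(\alpha)\supset H_m(\alpha)\supset G_{m+1}(\alpha)$.
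\item Both $G_m(\alpha)$ and $H_m(\alpha)$ depend only on $\alpha|m$. They are unions of cells of levels $m$ and $m+1$, respectively.
\item For $t\in G_m(\alpha)$, the cell $P_m(t)$ is determined by $\alpha$ and $(u_1,\dots,u_m)$.
\end{itemize}

The \emph{line} of $\alpha$ is $\ell(\alpha)=\bigcap_mG_m(\alpha)$. For $\sigma\in\Delta$ and $\ee\in\{-1,1\}^\nn$, it contains exactly one point with $u_m=(\sigma_m,\ee_m)$ for all $m$. We call this point $\phi_\sigma(\alpha,\ee)$.

Conversely, given $t\in K$ and $(c_m')\in\prod F_m$, the equations determine first $(c_m'')$ and then $(b_m)$. So the lines through $t$ are parameterized by $(c_m')$. Let $\lambda_t$ be the probability on $\Lambda$ obtained by choosing the $c_m'$ uniformly and independently. For every bounded Borel function $\Phi$,
\begin{equation}\label{fubini}
\int_{K_\sigma}\int_\Lambda\Phi(t,\alpha)\,d\lambda_t(\alpha)\,d\mu_\sigma(t)=\int_\Lambda\int\Phi(\phi_\sigma(\alpha,\ee),\alpha)\,d\ee\,d\alpha,
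\end{equation}
where $d\ee$ and $d\alpha$ are the uniform product probabilities. Indeed, fix $\ee$. The substitution $(b_m)\mapsto(v_m)$ is a translation for fixed $(c_m)$. The substitution $(c_m'')\mapsto(w_{m+1})$ is a translation for fixed $(c_m')$ and $(v_m)$. Both therefore preserve the uniform measure.

\subsection{A weakly precompact set}
For $1\leqslant n\leqslant M$ and $\alpha\in\Lambda$, put
\[
x_{n,M}(\alpha)=r_n\sum_{m=n}^M\big(1_{G_m(\alpha)}-1_{H_m(\alpha)}\big).
\]
This function has norm at most $1$ and depends on $\alpha$ only through $\alpha|M$. Let $W\subset C(K)$ be the countable set consisting of
\begin{enumerate}[(a)]
\item the indicators of cells,
\item the functions $x_{n,M}(\alpha)$,
\item for each $m\geqslant1$, the functions with values in $\{-2^{-m},2^{-m}\}$ which are constant on cells of level $m+1$.
\end{enumerate}
By (c), if $g$ is constant on cells of level $m+1$, then
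\begin{equation}\label{small}
g\in2^m\|g\|_\infty\aco(W).
\end{equation}

\begin{lemma}\label{precompact}
The set $W$ is weakly precompact.
\end{lemma}

\begin{proof}
We first note that a bounded sequence of functions on a compact metric space, whose supports have diameters tending to $0$, has a pointwise convergent subsequence. To see this, pass to a subsequence whose supports, if non-empty, converge to a point, and then to one which converges at that point. This deals with sequences of distinct functions of type (a). A sequence of distinct functions of type (c) is norm null.

Let $x_k=x_{n_k,M_k}(\alpha_k)$. We may assume that $\alpha_k\to\beta$, and that each of $(n_k)$ and $(M_k)$ is constant or tends to infinity. If $t\notin\ell(\beta)$, choose $l$ with $t\notin G_l(\beta)$. Once $\alpha_k|l=\beta|l$, the terms of $x_k$ with $m\geqslant l$ vanish at $t$, and the terms with $m<l$ are those defined by $\beta$. So $x_k(t)$ is eventually constant.

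It remains to consider the restrictions to $\ell(\beta)$. If $\alpha_k=\beta$, the restriction of $x_k$ is zero. Otherwise, let $l_k$ be the first index at which $\alpha_k$ and $\beta$ differ; these indices tend to infinity. The terms with $m<l_k$ vanish on $\ell(\beta)$. So a point $t\in\ell(\beta)$ with $x_k(t)\neq0$ lies in $G_{l_k}(\alpha_k)\cap G_{l_k}(\beta)$. Two distinct affine maps $F_{l_k}\to F_{l_k}^2$ agree at no more than one point. Hence the two equations (I$_{l_k}$) determine $(u_1,\dots,u_{l_k})$, and with it the cell $P_{l_k}(t)$. Thus $x_k|_{\ell(\beta)}$ is supported in a single cell of level $l_k$, and the first paragraph applies.
\end{proof}

\begin{lemma}\label{average}
For $t\in K$ and $1\leqslant n\leqslant M$,
\begin{equation}\label{identity}
r_n(t)\int x_{n,M}(\alpha)\,d\lambda_t(\alpha)=1_{P_n(t)}-1_{P_{M+1}(t)}+e_{n,M}(t),
\end{equation}
where $e_{n,M}(t)\in2^{-n}\aco(W)$.
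\end{lemma}

\begin{proof}
Every $\alpha$ with $t\in\ell(\alpha)$ satisfies $P_m(t)\subset G_m(\alpha)$ and $P_{m+1}(t)\subset H_m(\alpha)$. We claim that
\begin{align}
\lambda_t\{\alpha:\tilde t\in G_m(\alpha)\}&\leqslant1/q_m\quad\text{if }\tilde t\notin P_m(t),\label{estG}\\
\lambda_t\{\alpha:\tilde t\in H_m(\alpha)\}&\leqslant3/q_m\quad\text{if }\tilde t\notin P_{m+1}(t).\label{estH}
\end{align}
For \eqref{estG}, suppose that $t$ and $\tilde t$ lie in different cells of level $m$ contained in $G_m(\alpha)$. Then $(u_1,\dots,u_m)\neq(\tilde u_1,\dots,\tilde u_m)$. Subtracting the two equations (I$_m$) determines $c_m$, and in particular $c_m'$.

For \eqref{estH}, we may assume by \eqref{estG} that $\tilde t\in P_m(t)$. Subtracting the two equations (II$_m$) gives
\[
\big(\pi^m_{u_{m+1},v_{m+1}}-\pi^m_{\tilde u_{m+1},\tilde v_{m+1}}\big)(c_m')=w_{m+1}-\tilde w_{m+1}.
\]
If $(u_{m+1},v_{m+1})=(\tilde u_{m+1},\tilde v_{m+1})$, then the right side is non-zero and there is no solution. Otherwise the polynomial is non-constant, and there are at most three solutions. This proves the claim.

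It follows that
\[
g_m=\int\big(1_{G_m(\alpha)}-1_{H_m(\alpha)}\big)\,d\lambda_t(\alpha)-\big(1_{P_m(t)}-1_{P_{m+1}(t)}\big)
\]
satisfies $\|g_m\|_\infty\leqslant3/q_m\leqslant4^{-m-1}$. It is constant on cells of level $m+1$. Sum over $n\leqslant m\leqslant M$ and multiply by $r_n(t)r_n$, which equals $1$ on $P_n(t)$. This gives \eqref{identity} with $e_{n,M}(t)=r_n(t)\sum_{m=n}^Mr_ng_m$. By \eqref{small}, $r_ng_m\in2^{-m-2}\aco(W)$ for $m\geqslant n$, and the lemma follows.
\end{proof}

The next lemma is the only place where we use that an upper bound does not fix $\ell_1$.

\begin{lemma}\label{key}
Let $B:Z\to Z'$ be an operator between separable spaces which does not fix $\ell_1$. Let $\sigma\in\Delta$, and let $A:Y\to C(K_\sigma)$ and $C:Y\to Z$ satisfy $\|Ay\|\leqslant\|BCy\|$ for all $y$. Then there are a weak$^*$ Borel map $t\mapsto f_t$ from $K_\sigma$ into the unit ball of $(Z')^*$ and numbers $\delta_n\to0$ with the following properties.
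\begin{enumerate}[(i)]
\item $f_t(BCy)=(Ay)(t)$ for all $y\in Y$ and $t\in K_\sigma$.
\item For every $n$ and every map $z:\Lambda\to Z$ depending on finitely many coordinates,
\[
\Big|\int_{K_\sigma}r_n(t)\,f_t\Big(B\int z(\alpha)\,d\lambda_t(\alpha)\Big)\,d\mu_\sigma(t)\Big|\leqslant\delta_n\max_\alpha\|z(\alpha)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The pairs $(t,f)$ with $\|f\|\leqslant1$ and $f(BCy)=(Ay)(t)$ for all $y$ form a compact subset of the product of $K_\sigma$ and the weak$^*$ compact, metrizable dual ball. All its sections are non-empty by the Hahn--Banach theorem. It therefore has a Borel selector $t\mapsto f_t$ \cite{Ke}. Put
\[
\delta_n(\alpha)=\sup_{z\in B_Z}\Big|\int\ee_n\,f_{\phi_\sigma(\alpha,\ee)}(Bz)\,d\ee\Big|.
\]
The supremum can be taken over a countable set, so $\delta_n(\cdot)$ is a Borel function. It is bounded by $\|B\|$.

Fix $\alpha$. By Fact \ref{facts}(i), every sequence of functions $\ee\mapsto f_{\phi_\sigma(\alpha,\ee)}(Bz)$, with $z\in B_Z$, has a pointwise convergent subsequence. By dominated convergence, these functions form a relatively compact subset of $L_1(d\ee)$. The Rademacher functions, as functionals on $L_1$, tend to zero uniformly on compact sets. So $\delta_n(\alpha)\to0$. Hence $\delta_n=\int\delta_n(\alpha)\,d\alpha$ tends to $0$, and (ii) follows from \eqref{fubini}.
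\end{proof}

\subsection{Strictly singular operators}
For each $n\geqslant1$, let $I_n$ be the countable set of the following formal symbols:
\begin{itemize}
\item $y_P$, where $P$ is a cell of level $n$;
\item $y_{n,M}(\alpha)$, where $M\geqslant n$ and $\alpha\in\Lambda$, with $y_{n,M}(\alpha)=y_{n,M}(\beta)$ exactly when $\alpha|M=\beta|M$.
\end{itemize}
We regard $I_n$ as the unit vector basis of $c_{00}(I_n)$. Define a linear map $J$ from $c_{00}(\bigcup_nI_n)$ to $C(K)$ by $Jy_P=1_P$ and $Jy_{n,M}(\alpha)=x_{n,M}(\alpha)$. Put
\[
\rho_{n,M}(t)=r_n(t)\int y_{n,M}(\alpha)\,d\lambda_t(\alpha)-y_{P_n(t)}\in c_{00}(I_n).
\]
This vector depends only on $P_{M+1}(t)$, and its $\ell_1$ norm is at most $2$. By Lemma \ref{average},
\begin{equation}\label{Jrho}
J\rho_{n,M}(t)=e_{n,M}(t)-1_{P_{M+1}(t)}.
\end{equation}

For $\tau\in\Delta$, let
\[
R_{n,\tau}=I_n\cup\{2^n\rho_{n,M}(t):M\geqslant n,\ P_{M+1}(t)\cap K_\tau=\varnothing\}.
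\]
Let $Y_{n,\tau}$ be the completion of $c_{00}(I_n)$ under the Minkowski functional $\|\cdot\|_\tau$ of $\aco(R_{n,\tau})$. We have $2^{-n-1}\|\cdot\|_1\leqslant\|\cdot\|_\tau\leqslant\|\cdot\|_1$, so $Y_{n,\tau}$ is isomorphic to $\ell_1$. Let $Y_\tau=(\oplus_nY_{n,\tau})_{\ell_1}$, whose unit ball is the closed absolutely convex hull of $\bigcup_nR_{n,\tau}$. By \eqref{Jrho},
\begin{equation}\label{generators}
\text{if $y\in R_{n,\tau}$, then $Jy$ agrees on $K_\tau$ with a member of $\aco(W)$.}
\end{equation}
Hence $A_\tau y=(Jy)|_{K_\tau}$ extends to a contraction $A_\tau:Y_\tau\to C(K_\tau)$.

\begin{proof}[Proof of Theorem \ref{negative}]
(i) The space $Y_\tau$ is Schur. By \eqref{generators}, Lemma \ref{precompact} and Fact \ref{facts}(ii), the image of its unit ball is weakly precompact. So $A_\tau$ does not fix $\ell_1$. Since every infinite dimensional subspace of $Y_\tau$ contains $\ell_1$, the operator $A_\tau$ is strictly singular.

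(ii) Fix a finitely supported $y$. The function $\tau\mapsto\|A_\tau y\|$ is locally constant. The function $\tau\mapsto\|y\|_\tau$ is upper semicontinuous, since a representation of $y$ as a finite linear combination of members of $\bigcup_nR_{n,\tau}$ remains valid near $\tau$.

Enumerate $\bigcup_nI_n$ as $(y_i)$. Let $\mathcal A$ consist of those $(X,Y,A)\in\LL$ for which there are $\tau\in\Delta$ and a sequence $(x_i)$ with closed span $X$ such that
\[
\Big\|\sum a_ix_i\Big\|=\Big\|\sum a_iy_i\Big\|_\tau,\qquad\Big\|A\sum a_ix_i\Big\|=\Big\|A_\tau\sum a_iy_i\Big\|
\]
for all finitely supported rational $(a_i)$. The set $\mathcal A$ is analytic and contains a copy of each $A_\tau$. By (i), it lies in $\fS\cap\mathfrak V$.

(iii) Suppose that $B:Z\to Z'$ is in $\LL$ and does not fix $\ell_1$. Suppose also that for $\tau$ in an uncountable set $\Gamma$ there are operators $C_\tau:Y_\tau\to Z$ with $\|A_\tau y\|\leqslant\|BC_\tau y\|$. After rescaling and shrinking $\Gamma$, we may assume that $\|B\|\leqslant1$ and that $\|C_\tau\|\leqslant L$ for all $\tau\in\Gamma$.

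For $\sigma\in\Gamma$, apply Lemma \ref{key} to $A_\sigma$ and $C_\sigma$ to obtain $(f_t^\sigma)$ and $(\delta_n^\sigma)$. After shrinking $\Gamma$ again, there is one $n$ such that
\[
L2^{-n}\leqslant\tfrac14,\qquad L\delta_n^\sigma<\tfrac12\quad\text{for all }\sigma\in\Gamma.
\]
There are finitely many cells of level $n$, and $Z$ is separable. So there are distinct $\sigma,\tau\in\Gamma$ with $\|C_\sigma y_P-C_\tau y_P\|\leqslant1/4$ for every cell $P$ of level $n$. Choose $M\geqslant n$ with $\sigma|M\neq\tau|M$.

Let $t\in K_\sigma$. Since $f_t^\sigma(BC_\sigma y_{P_n(t)})=1$, we have $f_t^\sigma(BC_\tau y_{P_n(t)})\geqslant3/4$. The cell $P_{M+1}(t)$ misses $K_\tau$, so $\|\rho_{n,M}(t)\|_\tau\leqslant2^{-n}$, and hence $|f_t^\sigma(BC_\tau\rho_{n,M}(t))|\leqslant1/4$. By the definition of $\rho_{n,M}(t)$,
\[
r_n(t)\,f_t^\sigma\Big(B\int C_\tau y_{n,M}(\alpha)\,d\lambda_t(\alpha)\Big)\geqslant\frac12.
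\]
Integrate over $K_\sigma$ and apply Lemma \ref{key}(ii) with $z(\alpha)=C_\tau y_{n,M}(\alpha)$. We obtain $1/2\leqslant L\delta_n^\sigma$, a contradiction.
\end{proof}

\subsection{Spaces not containing $\ell_1$}

\begin{proof}[Proof of Theorem \ref{spaces}]
By Lemma \ref{precompact} and Fact \ref{facts}, the natural operator $\ell_1(W)\to C(K)$ factors through a space not containing $\ell_1$. Subspaces and quotients of such a space do not contain $\ell_1$ either. Pass to the closed span of the images of the unit vectors, divide by the kernel of the map into $C(K)$, and rescale the norm. This gives a separable Banach space $X$, not containing $\ell_1$, which is continuously included in $C(K)$ and satisfies $W\subset B_X$. Put
\[
X_\tau=X/\{x\in X:x|_{K_\tau}=0\}.
\]

(i) By \eqref{generators}, the map $J$ induces a contraction $Y_\tau\to X_\tau$. Its composition with the restriction map $X_\tau\to C(K_\tau)$ is $A_\tau$. Hence $A_\tau\lesssim I_Z$ whenever $X_\tau$ embeds into $Z$, and Theorem \ref{negative}(iii) applies.

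(ii) Suppose that $Z$ has the bounded compact approximation property and does not contain $\ell_1$. Let $j:X\to Z$ be an embedding, scaled so that $\|x\|_\infty\leqslant\|jx\|$. Since $X$ is separable, there are compact operators $T_k:X\to Z$ with $L=\sup_k\|T_k\|<\infty$ and $T_k\to j$ pointwise. Replace $Z$ by a separable subspace containing all their ranges.

Fix any $\sigma\in\Delta$. Apply Lemma \ref{key} with $B=I_Z$, $C=j$ and $Ax=x|_{K_\sigma}$. Choose $n$ with $L2^{-n}\leqslant1/4$ and $L\delta_n\leqslant1/4$. Then choose $T=T_k$ with $\|T1_P-j1_P\|\leqslant1/4$ for all cells $P$ of level $n$. For $t\in K_\sigma$ and $M\geqslant n$, applying $T^*f_t$ to \eqref{identity} gives
\[
r_n(t)\,f_t\Big(\int Tx_{n,M}(\alpha)\,d\lambda_t(\alpha)\Big)\geqslant\frac34-(T^*f_t)(1_{P_{M+1}(t)})-\frac14.
\]
Integrating and using Lemma \ref{key}(ii), we obtain
\begin{equation}\label{trace}
\int_{K_\sigma}(T^*f_t)(1_{P_{M+1}(t)})\,d\mu_\sigma(t)\geqslant\frac14\qquad\text{for all }M\geqslant n.
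\end{equation}

Every cell $P$ of level $M+1$ has $\mu_\sigma(P)\leqslant4^{-M}$. So for $x^*\in X^*$, \eqref{small} gives, with a suitable choice of signs,
\[
\int_{K_\sigma}|x^*(1_{P_{M+1}(t)})|\,d\mu_\sigma(t)=x^*\Big(\sum_P\pm\mu_\sigma(P)1_P\Big)\leqslant2^{-M}\|x^*\|.
\]
Since $T$ is compact, the set $\{T^*f_t:t\in K_\sigma\}$ has a finite $1/8$-net $x_1^*,\dots,x_N^*$. As $\|1_P\|_X\leqslant1$ for every cell $P$, the integral in \eqref{trace} is at most $1/8+2^{-M}\sum_i\|x_i^*\|$. For large $M$ this contradicts \eqref{trace}.
\end{proof}

\begin{remark}
Corollary \ref{notgeneric} gives $\mathfrak{FS}$ an upper bound in $\LL$ which does not fix $C(\Delta)$. We do not know whether it has a strictly singular one. We also leave open whether $\fS c_0$, or $\fS\ell_p$ for $1<p<\infty$, is strongly bounded.
\end{remark}

\end{document}
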